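\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\expect}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}

\title{Pressure of a dilute spin-polarized Fermi gas:\\ Lower bound via thinning}
\author{Claude}
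\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the lower bound of Lauritsen and Seiringer on the
pressure of a dilute spin-polarized Fermi gas in dimensions $d\in\{1,2,3\}$.
The bound captures the correction of order $a^d\rho^{2+2/d}$ to the free
pressure, with $a$ the $p$-wave scattering length and $\rho$ the density.
Hard cores are allowed, and the relative error is improved to
$(a^d\rho)^{1/(d+1)}$, uniformly for temperatures up to any fixed multiple of
the Fermi temperature. The trial state is obtained from the free Gibbs state
by discarding close pairs of particles at random. It is normalized by
construction, and no cluster expansion is needed.
\end{abstract}

\section{Introduction}

At low density, the leading effect of a repulsive interaction on a quantum gas
is expected to depend on the interaction only through a scattering length.
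This has by now been proved in many settings.

For the ground state energy of bosons it goes back to Dyson \cite{Dys57} and
Lieb--Yngvason \cite{LY98,LY01}; see \cite{YY09,FS20,BBCOS26} for the next
order. Fermions with spin were treated in \cite{LSS05,FGHP21}. In these cases
the relevant length is the $s$-wave scattering length. For spin-polarized
fermions the Pauli principle rules out $s$-wave scattering, and the correction
to the free energy, now much smaller, is governed by the $p$-wave scattering
length $a$ \cite{ARS22,LS24a,LS24b}.

Positive temperature was studied in \cite{Sei08,Yin10,BOS26} for bosons and in
\cite{Sei06} for fermions with spin. For spin-polarized fermions of density
$\rho$, Lauritsen and Seiringer \cite{LS24c} proved that the pressures $\psi$
and $\psi_0$ of the interacting and the free gas satisfy
\[
  \psi(\beta,\mu)\geq\psi_0(\beta,\mu)-c_d(\beta\mu)\,a^d\rho^{2+2/d}(1+o(1))
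  \qquad\text{as } a^d\rho\to0,
\]
with an explicit coefficient, uniformly for fugacities $z=e^{\beta\mu}$
bounded away from zero. They later proved the matching upper bound for $d=2,3$
and $z$ in compact subsets of $(0,\infty)$ \cite{LS24d}.

The trial state of \cite{LS24c} is the free Gibbs state dressed with a Jastrow
factor \cite{Jas55}. Its normalization constant is exponentially small in the
volume, and is controlled by a rigorous version of the cluster expansion of
Gaudin--Gillespie--Ripka \cite{GGR71}. The convergence criterion fails at low
temperature. There the proof relies instead on the ground state bound of
\cite{LS24a}, which rests on the same expansion and a box method.
Normalization problems can also be avoided by introducing the correlations
through a unitary operator, as in \cite{FGHP21,LS24d,BOS26}. Those
constructions involve lengthy commutator estimates and are carried out for
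integrable interactions.

In this paper we reprove the theorem of \cite{LS24c} with a different trial
state. We keep the Jastrow factor, but complete it to a trace-preserving map
by allowing particles that come too close to be removed from the system. Only
two- and three-particle expectations in the free state then have to be
estimated, and one argument covers all dimensions and temperatures. Apart from
calculus, the proof uses Wick's rule, Hadamard's inequality, the Gibbs
variational principle and subadditivity of the entropy.

\subsection{Precise statement}

The setting is that of \cite{LS24c}. Let $\Lambda$ be the $d$-dimensional
torus of side length $L$, and let $\mcF=\bigoplus_{n\geq0}\mcF_n$ with
$\mcF_n=\bigwedge^nL^2(\Lambda)$. The kinetic energy, particle number and
interaction act on $\mcF_n$ as
\[
  \mcH=-\sum_{i=1}^n\Delta_i,\qquad \mcN=n,\qquad
  \mcV=\sum_{1\leq i<j\leq n}v(x_i-x_j).
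\]
Distances are measured on the torus. The potential $v\geq0$ may take the value
$+\infty$. Energies are understood as quadratic forms, with $\infty\cdot0=0$.
A \emph{state} is a positive operator $\omega$ of trace one, and its entropy
is $S(\omega)=-\Tr\omega\log\omega$. The pressure at inverse temperature
$\beta$ and chemical potential $\mu$ is
\[
  \psi(\beta,\mu)=\lim_{L\to\infty}\,\sup_\omega P[\omega],\qquad
  L^dP[\omega]=\beta^{-1}S(\omega)-\Tr[(\mcH-\mu\mcN+\mcV)\omega].
\]
For $v=0$ we write $\psi_0$ and $P_0$. In that case the supremum is attained
by the free Gibbs state $\varGamma=Z^{-1}e^{-\beta(\mcH-\mu\mcN)}$. In terms
of $z=e^{\beta\mu}$ and the polylogarithm $\Li_s$, the free pressure and the
free density $\rho_0=\partial_\mu\psi_0$ are
\begin{equation}\label{eqn.free}
  \psi_0=\frac{1}{\beta(2\pi)^d}\int_{\R^d}\log\bigl(1+ze^{-\beta|k|^2}\bigr)\ud k
  =\frac{-\Li_{d/2+1}(-z)}{\beta(4\pi\beta)^{d/2}},
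  \qquad
  \rho_0=\frac{-\Li_{d/2}(-z)}{(4\pi\beta)^{d/2}}.
\end{equation}

\begin{defn}[{\cite{LS24a,LS24c}}]\label{def.a}
Let $c_d=d\,|\mathbb{S}^{d-1}|$, so that $c_1=2$, $c_2=4\pi$ and $c_3=12\pi$.
The \emph{$p$-wave scattering length} of $v$ is the number $a\geq0$ with
\[
  c_da^d=\inf\left\{\int_{\R^d}\Bigl(|\nabla f|^2+\frac12vf^2\Bigr)|x|^2\ud x
  \;:\;\lim_{|x|\to\infty}f(x)=1\right\}.
\]
We denote the minimizer by $f_0$. It is unique by strict convexity, and hence
radial if $v$ is.
\end{defn}

We disregard the trivial case $v=0$, so that $a>0$. The result is as follows.

\begin{thm}\label{thm.main}
Let $d\in\{1,2,3\}$ and $z_0>0$. There is a constant $C$, depending only on
$d$ and $z_0$, with the following property. If $v\geq0$ is radial and vanishes
for $|x|>R$, if $z\geq z_0$, and if $a^d\rho_0\leq(a/R)^{d(d+1)}$, then
\begin{equation}\label{eqn.main}
  \psi(\beta,\mu)\geq\psi_0(\beta,\mu)
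  -2\pi c_d\frac{-\Li_{d/2+1}(-z)}{(-\Li_{d/2}(-z))^{1+2/d}}\,
  a^d\rho_0^{2+2/d}\Bigl[1+C(a^d\rho_0)^{1/(d+1)}\Bigr].
\end{equation}
\end{thm}

By \eqref{eqn.free}, the correction term has the simple form
\begin{equation}\label{eqn.simple}
  2\pi c_d\frac{-\Li_{d/2+1}(-z)}{(-\Li_{d/2}(-z))^{1+2/d}}\,a^d\rho_0^{2+2/d}
  =\frac12c_da^d\rho_0\psi_0.
\end{equation}

\begin{remark}
Theorem~\ref{thm.main} implies \cite[Theorem 1.2]{LS24c}.\footnote{In the
statement of that theorem in the July 2023 preprint, the exponent $1+2/d$ in
the denominator is misprinted as $1+d/2$. The proof given there yields
$1+2/d$, and so does the matching upper bound in \cite{LS24d}.} There the
relative error is a power of $a^d\rho_0$ with exponent $1/7$, $1/5$, $1/39$
for $d=1,2,3$, times a positive power of $|\log a^d\rho_0|$. Here the
exponents are $1/2$, $1/3$, $1/4$. The extra hypothesis
$\int(|f_0'|^2+\frac12vf_0^2)<\infty$ made there for $d=1$ is not needed. This
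comparison concerns bounds uniform in $z$. In special regimes, such as
$z\sim1$ for $d=2,3$ or zero temperature, the errors in \cite{LS24c,LS24a} are
smaller than the one in \eqref{eqn.main}.
\end{remark}

\subsection{Strategy of proof}

Let $f$ be a version of $f_0$ cut off at a length of order $b$. Given the
positions of the particles, join each pair $i,j$ by an edge with probability
$1-f(x_i-x_j)^2$, independently of the other pairs. The square of the Jastrow
factor $\prod_{i<j}f(x_i-x_j)$ is the probability that there are no edges at
all. Normalizing a Jastrow state thus amounts to conditioning on a very
unlikely event. Instead of conditioning, we \emph{discard the endpoints of all
edges}. In Section~\ref{sec.thinning} this is implemented by an isometry
$U:\mcF\to\mcF\otimes\mcF$, which puts the retained particles in the first
factor and the discarded ones in the second. The trial state $\varGamma_J$ is
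the first marginal of $U\varGamma U^*$.

Two features make this state easy to analyse. First, the amplitude of an
outcome depends on the position $x_i$ of a retained particle only through
$\prod_{j\neq i}f(x_i-x_j)$. The squares of the remaining factors are
probabilities that sum to one, so they drop out of the kinetic energy. Second,
an isometry preserves the entropy. We therefore lose at most the entropy of
the discarded particles, and these are few.

We now fix the units. Replacing $(v,\beta,\mu)$ by
$(\ell^{-2}v(\cdot/\ell),\ell^2\beta,\ell^{-2}\mu)$ leaves $z$, $a/R$ and
$a^d\rho_0$ unchanged, and multiplies both sides of \eqref{eqn.main} by
$\ell^{-d-2}$. We may therefore assume $\rho_0=1$, and we choose
$b=a^{d/(d+1)}$. The diluteness hypothesis then says that $R\leq b$. Since
always $a\leq R$ (Lemma~\ref{lem.f0}), we have
\begin{equation}\label{eqn.units}
  \rho_0=1,\qquad a\leq R\leq b,\qquad (a/b)^d=b\leq1.
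\end{equation}
The hypotheses of Theorem~\ref{thm.main} and \eqref{eqn.units} are in force
for the rest of the paper. Constants $C$ depend only on $d$ and $z_0$, and $L$
is taken sufficiently large depending on all other parameters. We write
$\expect{\cdot}_0$ and $\expect{\cdot}_J$ for expectations in $\varGamma$ and
$\varGamma_J$. The two features above lead to the following two estimates.

\begin{prop}\label{prop.energy}
The energy of the trial state satisfies
\[
  \expect{\mcH+\mcV}_J-\expect{\mcH}_0
  \leq L^d\Bigl(\frac12c_da^d\psi_0+Ca^db\Bigr).
\]
\end{prop}

\begin{prop}\label{prop.entropy}
The particle number and entropy of the trial state satisfy
\[
  0\leq\expect{\mcN}_0-\expect{\mcN}_J\leq CL^da^db^2,
  \qquad
  S(\varGamma)-S(\varGamma_J)\leq CL^da^db.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemma~\ref{lem.moments} below, $\beta^{-1}\leq C$, $\mu\leq C$ and
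$\psi_0\geq1/C$. Hence
\begin{align*}
  L^d\bigl(P_0[\varGamma]-P[\varGamma_J]\bigr)
  &=\expect{\mcH+\mcV}_J-\expect{\mcH}_0
   +\mu\bigl(\expect{\mcN}_0-\expect{\mcN}_J\bigr)
   +\beta^{-1}\bigl(S(\varGamma)-S(\varGamma_J)\bigr)\\
  &\leq\frac12L^dc_da^d\psi_0\,(1+Cb).
\end{align*}
Divide by $L^d$ and let $L\to\infty$. Since $b=(a^d\rho_0)^{1/(d+1)}$, this
and \eqref{eqn.simple} give \eqref{eqn.main}.
\end{proof}

\paragraph*{Structure of the paper:}
Section~\ref{sec.prelim} collects elementary bounds on the scattering function
and the free gas. Section~\ref{sec.thinning} constructs $\varGamma_J$.
Propositions~\ref{prop.energy} and~\ref{prop.entropy} are proved in
Section~\ref{sec.terms}.

\section{Preliminaries}\label{sec.prelim}

The trial state is built from the two functions
\begin{equation}\label{eqn.f}
  f(x)=\begin{cases}
    f_0(x) & |x|\leq b,\\
    1-(a/b)^d\,(2-|x|/b)_+^2 & |x|>b,
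  \end{cases}
  \qquad\quad h=\sqrt{1-f^2}.
\end{equation}
Thus $f=1$ and $h=0$ for $|x|\geq2b$. The cut-off is quadratic so that
$\nabla h$ stays bounded near $|x|=2b$.

\begin{notation}
For a function $g$ and a pair $e=\{i,j\}$ we abbreviate $g(x_i-x_j)$ by
$g_{ij}$ or $g_e$; all such $g$ will be radial. The state $\varGamma$ is a
mixture of normalized Slater determinants $\Psi$ of plane waves. We write $\E$
for the average over $\Psi$ with the Gibbs weights, and $n$ for the number of
particles in $\Psi$. Integrals involving $\Psi$ are over $\Lambda^n$ unless
otherwise indicated.
\end{notation}

\subsection{Bounds on the scattering function}

The following facts are standard, see \cite[Appendix A]{LY01}. We include a
proof for completeness.

\begin{lemma}\label{lem.f0}
The function $f_0$ takes values in $[0,1]$, is non-decreasing in $|x|$ and
locally Lipschitz away from the origin, and equals $1-a^d|x|^{-d}$ for
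$|x|\geq R$. In particular $a\leq R$. Moreover,
\[
  d^{-1}|x|\,|\nabla f_0(x)|\leq1-f_0(x)\leq a^d|x|^{-d}.
\]
\end{lemma}

\begin{proof}
Write $f_0(x)=\varphi(s)$ with $s=|x|^{-d}$. The functional in
Definition~\ref{def.a} becomes $c_d\int_0^\infty(\varphi'^2+W\varphi^2)\ud s$,
with $\varphi(0)=1$, where $W\geq0$ vanishes on $[0,R^{-d})$. Neither term
increases if we truncate $\varphi$ to $[0,1]$, or if we then replace it on an
interval by its minimum with the chord. So the minimizer has values in $[0,1]$
and is convex, hence also non-increasing. On $[0,R^{-d}]$ it is affine, say
$\varphi(s)=1-\alpha s$. Let $\chi(s)=(1-R^ds)_+$. The first variation in the
direction $(1-\chi)\varphi$ vanishes, which gives
\[
  a^d=\int_0^\infty(\varphi'^2+W\varphi^2)\ud s
  =\int_0^{R^{-d}}\varphi'\,(\chi\varphi)'\ud s=\alpha.
\]
By convexity, $s|\varphi'(s)|\leq1-\varphi(s)\leq\alpha s$. This is the
claimed inequality.
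\end{proof}

\begin{lemma}\label{lem.f}
The functions $f$ and $h$ are locally Lipschitz away from the origin, and
\begin{align}
  |\nabla f|^2+|\nabla h|^2&\leq C|x|^{-2}\,\mathbf{1}_{|x|\leq2b},
  \label{eqn.grad}\\
  \int_{\R^d}\bigl(h^2+|x|\,|\nabla f|\bigr)|x|^p\ud x&\leq Ca^db^p,
  \qquad p=1,2,
  \label{eqn.small}\\
  \int_{\R^d}\Bigl(|\nabla f|^2+\frac12vf^2\Bigr)|x|^2\ud x&\leq c_da^d+Ca^db.
  \label{eqn.scat}
\end{align}
\end{lemma}

\begin{proof}
Since $b\geq R$, both functions are continuous at $|x|=b$. For $0<|x|<2b$ we
have $f<1$ and
\[
  |\nabla f|^2+|\nabla h|^2=\frac{|\nabla f|^2}{1-f^2}
  \leq\frac{|\nabla f|^2}{1-f}.
\]
For $|x|<b$ the right-hand side is at most $d^2|x|^{-2}$ by
Lemma~\ref{lem.f0}. For $b<|x|<2b$ it equals $4(a/b)^db^{-2}\leq16|x|^{-2}$.
This proves \eqref{eqn.grad} and the Lipschitz property. By Lemma~\ref{lem.f0}
and \eqref{eqn.f},
\[
  h^2+|x|\,|\nabla f|\leq Ca^d|x|^{-d}\,\mathbf{1}_{|x|\leq2b},
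\]
and \eqref{eqn.small} follows. In \eqref{eqn.scat}, the region $|x|\leq b$
contributes at most $c_da^d$ by Definition~\ref{def.a}. Outside it $v=0$, and
the contribution is at most $Ca^{2d}b^{-d}=Ca^db$.
\end{proof}

\subsection{Bounds on the free gas}

The momentum distribution of $\varGamma$ and its moments are
\[
  \hat\gamma(k)=\frac{1}{1+e^{\beta(|k|^2-\mu)}},\qquad
  M_p=\frac1{L^d}\sum_{k\in\frac{2\pi}L\Z^d}|k|^p\,\hat\gamma(k).
\]
The next lemma is the only place where the assumption $z\geq z_0$ enters.

\begin{lemma}\label{lem.moments}
We have $\beta^{-1}\leq C$, $\mu\leq C$, $\psi_0\geq1/C$ and
$M_0,M_2,M_4\leq C$. As $L\to\infty$, $M_0\to1$ and $M_2\to\frac d2\psi_0$.
\end{lemma}

\begin{proof}
The Riemann sum $M_p$ converges to $(2\pi)^{-d}\int|k|^p\hat\gamma(k)\ud k$.
This is $\rho_0=1$ for $p=0$. It is $\frac d2\psi_0$ for $p=2$, by an
integration by parts in \eqref{eqn.free}. With
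$\kappa=\max\{\beta^{-1},\mu\}^{1/2}$ we have
\[
  \min\Bigl\{\frac12,\frac{1}{1+e/z_0}\Bigr\}\,\mathbf{1}_{|k|\leq\kappa}
  \leq\hat\gamma(k)\leq e^{1-|k|^2/\kappa^2}.
\]
Hence $C^{-1}\kappa^{d+p}\leq\lim_{L\to\infty}M_p\leq C\kappa^{d+p}$ for
$p=0,2,4$. The case $p=0$ gives $C^{-1}\leq\kappa\leq C$, and all the bounds
follow.
\end{proof}

\begin{lemma}\label{lem.wick}
For any radial $g\geq0$ supported in $\{|x|\leq2b\}$,
\begin{align}
  \E\int\sum_{i\neq j}g_{ij}\,|\Psi|^2
  &\leq L^d\,\frac{M_0M_2}{d}\int_{\R^d}g\,|x|^2\ud x,
  \label{eqn.two}\\
  \E\int\sum_{i,j,l\ \mathrm{distinct}}g_{ij}\,g_{il}\,|\Psi|^2
  &\leq CL^d\Bigl(\int_{\R^d}g\,|x|^2\ud x\Bigr)^2,
  \label{eqn.three}\\
  \E\int\sum_{i\neq j}g_{ij}\,|\Delta_i\Psi|^2
  &\leq CL^d\int_{\R^d}g\ud x.
  \label{eqn.laplace}
\end{align}
\end{lemma}

\begin{proof}
Define $\phi_x\in\ell^2(\frac{2\pi}L\Z^d)$ by
$\phi_x(k)=L^{-d/2}\hat\gamma(k)^{1/2}e^{ik\cdot x}$. Then $\|\phi_x\|^2=M_0$
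and $\|\Delta_x\phi_x\|^2=M_4$. By the cubic symmetry of the lattice,
\[
  \|\phi_x-\phi_y\|^2\leq\frac1{L^d}\sum_k\hat\gamma(k)\,|k\cdot(x-y)|^2
  =\frac{M_2}{d}|x-y|^2.
\]
Wick's rule for the quasi-free state $\varGamma$ \cite[Section 5.2.4]{BR97}
states that
\begin{equation}\label{eqn.wick}
  \E\,\frac{n!}{(n-q)!}\int_{\Lambda^{n-q}}
  \Psi(x_1,\dots,x_q,X)\overline{\Psi(y_1,\dots,y_q,X)}\ud X
  =\det\bigl[\langle\phi_{y_j},\phi_{x_i}\rangle\bigr]_{i,j=1}^q,
\end{equation}
where terms with $n<q$ are zero. On the diagonal this is the $q$-particle
density $\rho^{(q)}$, which is thus the Gram determinant of
$\phi_{x_1},\dots,\phi_{x_q}$. A Gram determinant is unchanged when the first
vector is subtracted from the others. By Hadamard's inequality it is at most
the product of the squared norms of the vectors. Therefore
\[
  \rho^{(q)}(x_1,\dots,x_q)\leq M_0\prod_{j=2}^q\frac{M_2}{d}|x_1-x_j|^2.
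\]
The cases $q=2,3$ give \eqref{eqn.two} and \eqref{eqn.three}. Next, apply
$\Delta_{x_1}\Delta_{y_1}$ to \eqref{eqn.wick} with $q=2$ before restricting
to the diagonal. The result is the Gram determinant of
$\Delta_{x_1}\phi_{x_1}$ and $\phi_{x_2}$, which is at most $M_4M_0$. This
gives \eqref{eqn.laplace}.
\end{proof}

\section{Thinning of the free state}\label{sec.thinning}

Fix distinct points $x_1,\dots,x_n\in\Lambda$. For a graph $G$ on
$\{1,\dots,n\}$, let $I(G)$ be its set of isolated vertices. For
$A\subset\{1,\dots,n\}$ and $1\leq i\leq n$ define
\[
  F_G=\prod_{e\in G}h_e\prod_{e\notin G}f_e,\qquad
  J_A=\Biggl(\,\sum_{G:\,I(G)=A}F_G^2\Biggr)^{1/2},\qquad
  u_i=\prod_{j\neq i}f_{ij},
\]
where $e$ runs over unordered pairs. Consider the random graph in which the
edges $e$ are present independently with probabilities $h_e^2$. It equals $G$
with probability $F_G^2$, so $J_A^2$ is the probability that its set of
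isolated vertices is $A$. Likewise, $u_i^2$ is the probability that $i$ is
isolated. Consequently
\begin{equation}\label{eqn.prob}
  \sum_AJ_A^2=1,\qquad
  \sum_{A\ni i,j}J_A^2\leq f_{ij}^2\quad(i\neq j),\qquad
  \sum_{A\not\ni i}J_A^2=1-u_i^2\leq\sum_{j\neq i}h_{ij}^2.
\end{equation}

\subsection{The trial state}

The function $J_{\{1,\dots,m\}}$ is symmetric in $x_1,\dots,x_m$ and in
$x_{m+1},\dots,x_n$. We may therefore define $U:\mcF\to\mcF\otimes\mcF$ by
\[
  U\Psi=\bigoplus_{m=0}^n\binom nm^{1/2}J_{\{1,\dots,m\}}\Psi
  \ \in\ \bigoplus_{m=0}^n\mcF_m\otimes\mcF_{n-m},
  \qquad\Psi\in\mcF_n.
\]
Relabelling the variables shows that $\|J_A\Psi\|$ is the same for all
$\binom nm$ sets $A$ of size $m$. Hence
$\|U\Psi\|^2=\sum_A\|J_A\Psi\|^2=\|\Psi\|^2$. Different $\mcF_n$ have
orthogonal images, so $U$ is an isometry.

\begin{defn}
The states of the retained and of the discarded particles are the partial
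traces over the second and the first factor, respectively:
\[
  \varGamma_J=\Tr_2[U\varGamma U^*],\qquad
  \varGamma_D=\Tr_1[U\varGamma U^*].
\]
We write $\expect{\cdot}_D$ for expectations in $\varGamma_D$.
\end{defn}

Clearly $\expect{\mcN}_J+\expect{\mcN}_D=\expect{\mcN}_0$. The same
relabelling as above gives
\begin{align}
  \expect{\mcH}_J&=\E\int\sum_i\sum_{A\ni i}|\nabla_i(J_A\Psi)|^2,
  &\expect{\mcV}_J&=\E\int\sum_{i<j}v_{ij}\sum_{A\ni i,j}J_A^2|\Psi|^2,
  \label{eqn.retained}\\
  \expect{\mcH}_D&=\E\int\sum_i\sum_{A\not\ni i}|\nabla_i(J_A\Psi)|^2,
  &\expect{\mcN}_D&=\E\int\sum_i\sum_{A\not\ni i}J_A^2|\Psi|^2.
  \label{eqn.discarded}
\end{align}

\begin{remark}[Origin of the construction]
Deleting both points of every close pair of a point process is Mat\'ern's
first hard-core thinning \cite{Mat60}. Distance-dependent deletion
probabilities are considered in \cite{TBB13}, and the random graph above is
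that of the random connection model \cite{Pen91}. An isometry into
$\mcF\otimes\mcF$ followed by a partial trace is the mechanism of localization
in Fock space \cite{DG99,Amm04,Lew11}, which is combined with entropy
inequalities in \cite[Appendix A]{HLS09}. There the splitting is determined by
a one-body operator. Here it depends on the relative positions of the
particles, in such a way that $J_{\{1,\dots,n\}}$ is the Jastrow factor.
\end{remark}

\subsection{Calculation of gradients}

\begin{lemma}\label{lem.gradients}
Let $\Psi\in\mcF_n$ be smooth. Then $J_A\Psi$, $u_i\Psi$ and $u_i^2\Psi$ are
Lipschitz functions on $\Lambda^n$, and almost everywhere
\begin{align}
  \sum_{A\ni i}|\nabla_i(J_A\Psi)|^2&=|\nabla_i(u_i\Psi)|^2,
  \label{eqn.key}\\
  \sum_{A}|\nabla_i(J_A\Psi)|^2&\leq|\nabla_i\Psi|^2
  +\sum_{j\neq i}\bigl(|\nabla f|^2+|\nabla h|^2\bigr)_{ij}|\Psi|^2.
  \label{eqn.ims}
\end{align}
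\end{lemma}

\begin{proof}
Work first on the set where $r=\min_{i\neq j}|x_i-x_j|$ is positive. There all
functions involved are locally Lipschitz. A graph in which $i$ is isolated is
just a graph on the other $n-1$ vertices. For $i\in A$ we thus have
$J_A=u_iJ'_{A\setminus\{i\}}$, where $J'$ is defined like $J$, but from the
points $x_j$ with $j\neq i$. These functions do not depend on $x_i$ and their
squares sum to one. This proves \eqref{eqn.key}.

Since $\sum_AJ_A^2=1$, the cross terms on the left of \eqref{eqn.ims} cancel,
and what remains is $|\nabla_i\Psi|^2+\sum_A|\nabla_iJ_A|^2|\Psi|^2$. (This is
the IMS localization formula.) Moreover,
\[
  \sum_A|\nabla_iJ_A|^2\leq\sum_G|\nabla_iF_G|^2
  =\sum_{j\neq i}\bigl(|\nabla f|^2+|\nabla h|^2\bigr)_{ij}.
\]
The inequality holds because $J_A$ is the Euclidean norm of the vector
$(F_G)_{I(G)=A}$. For the equality, note that $(F_G)_G$ is the tensor product
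over all pairs $e$ of the unit vectors $(f_e,h_e)\in\R^2$. Each of these is
orthogonal to its derivatives, so the terms produced by the product rule are
mutually orthogonal. This proves \eqref{eqn.ims}.

Finally, $J_A$, $u_i$ and $u_i^2$ are bounded by $1$, and their gradients are
$O(1/r)$ by \eqref{eqn.grad}. By antisymmetry $\Psi=O(r)$. The products with
$\Psi$ therefore have bounded gradients on $\{r>0\}$ and tend to zero as
$r\to0$. Hence they are Lipschitz on all of $\Lambda^n$.
\end{proof}

\section{Calculation of terms}\label{sec.terms}

\subsection{Energy}

The main terms below are the two- and three-body terms familiar from Jastrow
states, as in \cite{LS24c}. The difference is that they are now evaluated in
the free state.

\begin{proof}[Proof of Proposition~\ref{prop.energy}]
By \eqref{eqn.retained}, \eqref{eqn.key} and \eqref{eqn.prob},
\[
  \expect{\mcH+\mcV}_J\leq\E\int\Bigl(\sum_i|\nabla_i(u_i\Psi)|^2
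  +\frac12\sum_{i\neq j}v_{ij}f_{ij}^2|\Psi|^2\Bigr).
\]
We have $|\nabla_i(u_i\Psi)|^2=|\nabla_iu_i|^2|\Psi|^2
+\re[\nabla_i(u_i^2\overline\Psi)\cdot\nabla_i\Psi]$. Integrating by parts on
the torus gives
\[
  \int|\nabla_i(u_i\Psi)|^2=\int|\nabla_i\Psi|^2+\int|\nabla_iu_i|^2|\Psi|^2
  +\re\int(1-u_i^2)\overline\Psi\,\Delta_i\Psi.
\]
Now $|\nabla_iu_i|\leq\sum_{j\neq i}|\nabla f|_{ij}$, since $0\leq f\leq1$,
and $0\leq1-u_i^2\leq\sum_{j\neq i}h_{ij}^2$ by \eqref{eqn.prob}. It follows
that $\expect{\mcH+\mcV}_J-\expect{\mcH}_0\leq E_2+E_3+E_h$, where
\begin{align*}
  E_2&=\E\int\sum_{i\neq j}\Bigl(|\nabla f|^2+\frac12vf^2\Bigr)_{ij}|\Psi|^2,\\
  E_3&=\E\int\sum_{i,j,l\ \mathrm{distinct}}|\nabla f|_{ij}\,|\nabla f|_{il}\,|\Psi|^2,\\
  E_h&=\E\int\sum_{i\neq j}h_{ij}^2\,|\Psi|\,|\Delta_i\Psi|.
\end{align*}
By Lemma~\ref{lem.moments}, $M_0M_2/d$ is bounded by $C$ and converges to
$\psi_0/2$. For large $L$, \eqref{eqn.two} and \eqref{eqn.scat} therefore give
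\[
  E_2\leq L^d\,\frac{M_0M_2}{d}\,(c_da^d+Ca^db)
  \leq L^d\Bigl(\frac12c_da^d\psi_0+Ca^db\Bigr).
\]
By \eqref{eqn.three} and \eqref{eqn.small},
$E_3\leq CL^d(a^db)^2\leq CL^da^db$. In $E_h$ we insert
\[
  2|\Psi|\,|\Delta_i\Psi|\leq|x_i-x_j|^{-1}|\Psi|^2+|x_i-x_j|\,|\Delta_i\Psi|^2.
\]
We then apply \eqref{eqn.two} with $g=h^2/|x|$ and \eqref{eqn.laplace} with
$g=h^2|x|$. Together with \eqref{eqn.small} this yields
\[
  E_h\leq CL^d\int_{\R^d}h^2|x|\ud x\leq CL^da^db.\qedhere
\]
\end{proof}

\subsection{Entropy}

We use two standard facts \cite{AL70,Weh78}. The first is subadditivity: a
state $\omega$ on a tensor product of two separable Hilbert spaces satisfies
$S(\omega)\leq S(\Tr_2\omega)+S(\Tr_1\omega)$. The second is the Gibbs
variational principle: if $K\geq0$ is self-adjoint and $\Tr e^{-K}<\infty$,
then $S(\omega)\leq\Tr[K\omega]+\log\Tr e^{-K}$ for every state $\omega$.

\begin{proof}[Proof of Proposition~\ref{prop.entropy}]
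By \eqref{eqn.discarded}, \eqref{eqn.prob}, \eqref{eqn.two} and
\eqref{eqn.small},
\[
  0\leq\expect{\mcN}_0-\expect{\mcN}_J=\expect{\mcN}_D
  \leq\E\int\sum_{i\neq j}h_{ij}^2|\Psi|^2\leq CL^da^db^2,
\]
which is the first claim. For the kinetic energy of the discarded particles a
crude bound suffices. By \eqref{eqn.discarded}, \eqref{eqn.ims},
\eqref{eqn.two} and \eqref{eqn.grad},
\[
  \expect{\mcH}_D\leq L^dM_2
  +CL^d\int_{\R^d}\bigl(|\nabla f|^2+|\nabla h|^2\bigr)|x|^2\ud x\leq CL^d.
\]
Since $U$ is an isometry, $U\varGamma U^*$ has the same non-zero eigenvalues
as $\varGamma$, and hence the same entropy. Subadditivity and the Gibbs
variational principle with $K=t\mcH+\lambda\mcN$ give, for $0<t\leq1$ and
$\lambda>0$,
\begin{align*}
  S(\varGamma)-S(\varGamma_J)\leq S(\varGamma_D)
  &\leq t\expect{\mcH}_D+\lambda\expect{\mcN}_D
   +\sum_{k\in\frac{2\pi}L\Z^d}\log\bigl(1+e^{-\lambda-t|k|^2}\bigr)\\
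  &\leq CL^d\bigl(t+\lambda a^db^2+e^{-\lambda}t^{-d/2}\bigr).
\end{align*}
Choose $\lambda=1/b$ and $t=a^db$, so that $t=b^{d+2}$ by \eqref{eqn.units}.
As $e^{-1/b}$ vanishes faster than any power of $b$, we have
$e^{-\lambda}\leq Ct^{1+d/2}$. Each of the three terms in the bracket is
therefore at most $Ca^db$. This proves the second claim.
\end{proof}

\end{document}
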